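\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ET}{\textbf{(ET)}}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{extTheorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title[Orbit Closures on Markoff Surfaces]{Orbit Closures on Markoff Surfaces over $p$-adic Integers, for All Primes and All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
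\allowdisplaybreaks

\begin{abstract}
We classify the orbit closures of the automorphism group of the Markoff surface $X_D\colon x^2+y^2+z^2=xyz+D$ on its $p$-adic integer points. On the smooth locus, an orbit closure is determined by its reduction modulo $p$ and its distance to the finite orbits. For $p\geq7$ this assumes that the essential points modulo $p$ form one orbit, which is known for all but finitely many $p$. In the singular residue classes the classification is unconditional. As a consequence, transitivity modulo $p$ implies minimality for every prime $p$ and every $D$, except for exactly seven congruence classes of parameters, all with $p\leq 7$. This removes the restrictions on $p$ and $D$ from a theorem of Jang.
\end{abstract}
\maketitle

\section{Introduction}

Put $P(x,y,z)=x^2+y^2+z^2-xyz$. For a prime $p$ and $D\in\Z_p$, let $X_D$ be the surface $P=D$, and let $X_D^\ast$ be the open subset where one of the partial derivatives
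\[P_x=2x-yz,\qquad P_y=2y-xz,\qquad P_z=2z-xy\]
is invertible. The Vieta involution $s_x$ replaces $x$ by $yz-x$, and $s_y,s_z$ are defined in the same way. The three involutions generate a group $\Gamma$. Adding the permutations of coordinates and the changes of two signs gives the automorphism group $G$ of the surface \cite{EH74}, in which $\Gamma$ is normal.

Bourgain, Gamburd, and Sarnak, who studied these actions modulo $p$ in \cite{BGS16}, announced that for $D=0$ and $p>3$ transitivity modulo $p$ implies minimality over $\Z_p$, that is, density of every orbit \cite[\S1.5]{Gam23}. Jang proved this and extended it as follows \cite[Thm.~1]{Jan25}.

\begin{extTheorem}[Jang]
Let $p>3$, and assume that $p^2$ divides $D$ or that $D-4$ is a nonzero square modulo $p$. If $X_D^\ast(\F_p)$ is a single $G$-orbit, then $G$ is minimal on $X_D^\ast(\Z_p)$.
\end{extTheorem}

This leaves out about half of the parameters. It also gives no information when there are several orbits modulo $p$, as happens whenever $p\geq7$ and $D$ is a nonzero square modulo $p$. Cantat and Jang \cite{CJ24} proved that infinite orbits have open closures, without identifying these open sets. Jang conjectured that minimality holds away from the residue classes of the finite orbits \cite[\S7.2]{Jan25}, and Terskii gave numerical evidence for $p=5,7,11$ \cite{Ter26}. Our aim is to describe all orbit closures, including those near finite orbits and singular points.

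Let $\Fin\subset\Z_p^3$ be the set of the following points, as far as they lie in $\Z_p^3$. Here $\varphi,\varphi'$ are the roots of $t^2=t+1$.
\begin{itemize}
\item The points on the three coordinate axes.
\item The points $(\zeta+\zeta^{-1},\eta+\eta^{-1},\zeta\eta+\zeta^{-1}\eta^{-1})$ of $X_4$, where $\zeta,\eta$ are roots of unity.
\item The five \emph{polyhedral} $G$-orbits below. All their coordinates belong to the set $\{0,\pm1,\pm\sqrt2,\pm\varphi,\pm\varphi'\}$.
\end{itemize}
\[
\begin{array}{c|ccccc}
\text{orbit of}&(1,1,0)&(\sqrt2,1,0)&(\varphi,\varphi',0)&(\varphi,1,0)&(\varphi',1,0)\\\hline
\text{value of }P&2&3&3&2+\varphi&2+\varphi'\\
\text{size}&16&36&72&40&40
\end{array}
\]
These are exactly the points with a finite orbit \cite{DM00,LT14}, although we do not use the completeness of the list. A point of $\F_p^3$ is \emph{essential} if it is not the reduction of a point of $\Fin$. We weaken residual transitivity to the following condition.
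\begin{itemize}
\item[\ET] Any two essential points of $X_D(\F_p)$ lie in the same $G$-orbit.
\end{itemize}
For $D\equiv4\pmod p$ this is vacuous. Otherwise, for $p\geq7$, it is predicted by a conjecture of McCullough and Wanderley \cite{MW13}, and it is known, even for $\Gamma$, in the following cases:
\begin{itemize}
\item $24504480\nmid p^2-1$, by Martin \cite[Thm.~1.1]{Mar25b};
\item $p>10^{320}$, by Jiang \cite[Thm.~1.1]{Jia26}, building on Chen \cite{Che26};
\item $D\equiv0\pmod p$, by Jabara \cite{Jab26}.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $p$ be any prime and $D\in\Z_p$. If $p\geq7$, assume \ET. Two points of $X_D^\ast(\Z_p)$ have the same $G$-orbit closure if and only if
\begin{enumerate}[(i)]
\item their reductions modulo $p$ lie in the same $G$-orbit, and
\item they are at the same distance from $\Fin$.
\end{enumerate}
If $p$ is odd, the same equivalence holds with $\Gamma$ in place of $G$.
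\end{theorem}

In particular, Jang's conjecture holds for all but finitely many primes. The next statement needs no further hypothesis, and it is the sharp form of his theorem.

\begin{corollary}\label{cor:main}
Let $p$ be any prime and $D\in\Z_p$. Suppose that $X_D^\ast(\F_p)$ is a single, nonempty $G$-orbit. Then $G$ is minimal on $X_D^\ast(\Z_p)$, unless
\begin{itemize}
\item $p=2$, and $D\equiv2$ or $4\pmod 8$;
\item $p=3$, and $D\equiv1\pmod3$ or $D\equiv2\pmod9$;
\item $p=5$, and $D\equiv1\pmod5$ or $D\equiv2\pmod{25}$; or
\item $p=7$, and $D\equiv3\pmod{49}$.
\end{itemize}
In each of these seven cases $G$ is transitive modulo $p$ but not minimal.
\end{corollary}

The points with singular reduction carry other invariants. Put $\varrho=8$ if $p=2$, $\varrho=9$ if $p=3$, and $\varrho=p$ otherwise.

\begin{theorem}\label{thm:singular}
Let $p$ be any prime and $D\in\Z_p$. Up to the action of $G$, a point $\bq\in X_D(\Z_p)\setminus X_D^\ast(\Z_p)$ lies on an axis, equals $(2,2,2)$, or is of one of the following kinds.
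\begin{enumerate}[(a)]
\item $\bq=(x,y,z)\in(2p\Z_p)^3$ with $0<|xy|\leq|z|\leq\min(|x|,|y|)$. Its $G$-orbit closure consists of the points of $X_D(\Z_p)$ which, after a permutation and any changes of signs, lie in
\[(x+yz\Z_p)\times(y+xz\Z_p)\times(z+xy\Z_p).\]
\item $\bq=(2,2,2)+p^k(a,b,c)$ with $p^k\in\varrho\Z_p$ and $(a,b,c)\not\equiv0\pmod p$. Two such points of $X_D(\Z_p)$ have the same $G$-orbit closure if and only if they have the same $k$ and their quadratic forms
\[Q_\bq(s,t)=as^2+(c-a-b)st+bt^2\]
represent a common unit modulo $4p\Z_p$.
\item $p\leq 3$, and $\bq$ lies in one of the residue classes whose $G$-orbit closures are listed in Propositions \ref{prop:three} and \ref{prop:two}.
\end{enumerate}
\end{theorem}

\subsection{Proof Sketch}
As in \cite{CJ24,Jan25}, we use the $p$-adic flows generated by the maps that fix one coordinate. From \cite{Jan25} we also take the observation that the speed of such a flow is the distance from the fixed coordinate to the trace of a rational rotation. We write these flows in closed form, so that they can be used at every scale and at every prime.
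\begin{enumerate}
\item Without any hypothesis, the orbit closures cut each smooth residue class into a ball, its \emph{core}, and concentric spheres around it.
\item Near a finite orbit, the radius of the core is the distance from that orbit to the surface.
\item If an essential residue class were larger than its core, then lifting all coordinates to traces of rational rotations would give an invariant set modulo $p^2$. A product formula and two moment identities show that this forces $(p,D\bmod p)$ to be $(7,2)$, $(7,3)$, or $(11,3)$. These three surfaces have no essential points.
\end{enumerate}
Step (3) supplies the ``small move'' whose absence is the obstacle discussed in \cite[\S7.1]{Jan25}. It is the only step that uses \ET.

\subsection{Outline of the Paper}
Sections \ref{sec:flows} and \ref{sec:gadgets} collect the tools. Section \ref{sec:local} carries out steps (1) and (2), and Section \ref{sec:move} carries out step (3). Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:smooth}, and Theorem \ref{thm:singular} in Section \ref{sec:singular}. Section \ref{sec:questions} records what remains open.

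\subsection{Standing Notations}
We write $|\cdot|$ for the $p$-adic absolute value, $\dist$ for the $\ell^\infty$-distance on $\Z_p^3$, and $\chi$ for the Legendre symbol. Congruences are taken in $\Z_p$. Thus ``modulo $2p$'' means modulo $p$ for odd $p$, and modulo $4$ for $p=2$. The monic Chebyshev polynomials are defined by $T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$ and $U_{n-1}(\lambda+\lambda^{-1})=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. The letter $\Delta$ stands for $G$, or for $\Gamma$ if $p$ is odd, and $\Omega(\bq)$ is the closure of $\Delta.\bq$.

\section{Flows along the Conics}\label{sec:flows}

\subsection{Orbit Closures}
The elements of $G$ and their inverses are polynomial maps over $\Z$, so they are isometries of $\Z_p^3$. Hence the sets $\Omega(\bq)$ partition $\Z_p^3$. We call $\bq,\bq'$ \emph{equivalent}, and write $\bq\sim\bq'$, if $\Omega(\bq)=\Omega(\bq')$. We use four elementary facts.
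\begin{enumerate}[(O1)]
\item As $G$ normalizes $\Delta$, it preserves the relation $\sim$. So the statements below remain true after permuting the coordinates.
\item Two points of $X_D(\Z_p)$ with two coordinates in common are equivalent, since they are equal or exchanged by a Vieta involution.
\item If $\Omega(\bq)$ contains the ball of radius $s$ about $\bq$ in $X_D(\Z_p)$, it contains the ball of radius $s$ about each $\bq'\sim\bq$. Indeed, some element of $\Delta$ moves $\bq$ into the second ball, and so maps the first ball onto it.
\item The distance to a $G$-invariant set is constant on each $\Omega(\bq)$.
\end{enumerate}

\subsection{Flows of Companion Matrices}
For $a\in\Z_p$ put
\[C(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad J(a)=C(a)-\frac a2I,\qquad\theta(a)=\frac{a^2}4-1.\]
Then $J(a)^2=\theta(a)I$ and $C(a)^n=\frac12T_n(a)I+U_{n-1}(a)J(a)$. Applying $\pm C(x)$ to the coordinates $(y,z)$ defines elements of $G$, and applying $C(x)^2$ defines $s_ys_z\in\Gamma$.

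If $\beta^2\theta(a)\in\varrho\Z_p$, let $\alpha(\beta)$ be the square root of $1+\beta^2\theta(a)$ in $1+2p\Z_p$, and put
\[A_a(\beta)=\alpha(\beta)I+\beta J(a).\]

\begin{definition}
A number $\beta_0\in\Z_p$ is \emph{admissible} for $a$ if $\beta_0^2\theta(a)\in\varrho\Z_p$ and every $A_a(\beta)$ with $\beta\in\beta_0\Z_p$ is a limit of matrices $\pm C(a)^m$. For odd $p$ we require it to be a limit of matrices $C(a)^{2m}$.
\end{definition}

Multiples of admissible numbers are admissible. If $\beta$ is admissible for $x$, then applying $A_x(\beta)$ to $(y,z)$ turns $(x,y,z)$ into an equivalent point.

\begin{lemma}\label{lem:flow}
If $\beta_0=U_{n-1}(a)$ satisfies $\beta_0^2\theta(a)\in\varrho\Z_p$, then it is admissible for $a$.
\end{lemma}
\begin{proof}
We may assume $\beta_0\neq0$. We drop $a$ from the notation. For $\beta,\beta'\in\beta_0\Z_p$ we have $A(\beta)A(\beta')=A(\alpha(\beta')\beta+\alpha(\beta)\beta')$. Since $\alpha\equiv1\pmod p$, the sets $K_i=A(p^i\beta_0\Z_p)$ are groups and $K_i/K_{i+1}$ has order $p$.

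Next, $A(\beta)^p=A(u\beta)$, where
\[u=\sum_{k\text{ odd}}\binom pk\alpha(\beta)^{p-k}(\beta^2\theta)^{(k-1)/2}\equiv p\,\alpha(\beta)^{p-1}\pmod{p^2}.\]
For $p=3$ this congruence uses $\varrho=9$. So the $p$-th power map sends $K_i\setminus K_{i+1}$ into $K_{i+1}\setminus K_{i+2}$, and each element of $K_0\setminus K_1$ generates a dense subgroup of $K_0$. As $\det C^n=1$, we have $\frac12T_n(a)=\pm\alpha(\beta_0)$. Hence one of $\pm C^n$ lies in $K_0\setminus K_1$. If $p$ is odd, so does its square $C^{2n}$.
\end{proof}

\subsection{Slides}
For $\beta,\beta'\in\beta_0\Z_p$ we have $|\alpha(\beta)+\alpha(\beta')|=|2|$, and therefore
\begin{equation}\label{eq:lipschitz}
|\alpha(\beta)-\alpha(\beta')|\leq|\beta-\beta'|\cdot|\beta_0\theta(a)/2|.
\end{equation}

\begin{proposition}\label{prop:slide}
Let $\bq=(x,y,z)\in X_D(\Z_p)$, and let $\beta_0$ be admissible for $x$ with
\[|\beta_0\,\theta(x)\,y|<|P_z(\bq)|.\]
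For every $y'\in y+\frac12\beta_0P_z(\bq)\Z_p$ there is $\beta\in\beta_0\Z_p$ such that $A_x(\beta)$ sends $\bq$ to a point $(x,y',z')$. Every point of $X_D(\Z_p)$ with first coordinates $(x,y')$ is then equivalent to $\bq$.
\end{proposition}
\begin{proof}
The matrix $A_x(\beta)$ changes $y$ to $\alpha(\beta)y-\frac12\beta P_z(\bq)$. So we must solve
\[\beta=\frac{2}{P_z(\bq)}\bigl((\alpha(\beta)-1)y+y-y'\bigr).\]
By \eqref{eq:lipschitz}, the right side is a contraction of $\beta_0\Z_p$ into itself, so it has a fixed point. The last assertion follows from (O2).
\end{proof}

In this situation we say that $y$ \emph{slides} over $y+\frac12\beta_0P_z(\bq)\Z_p$ with $x$ fixed.

\section{Rational Rotations and Finite Orbits}\label{sec:gadgets}

\subsection{Traces of Rational Rotations}
A \emph{trace of rational rotation} is a number $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. Let $p\geq5$. By \cite[\S3.3]{Jan25}, the class of $a\in\Z_p$ modulo $p$ contains exactly one fixed point $[a]$ of $T_p$. It satisfies $T_p(a)\equiv[a]\pmod{p^2}$, and $[a]=\lambda+\lambda^{-1}$ with $\lambda^{p-1}=1$ or $\lambda^{p+1}=1$. We call $a$ \emph{parabolic} if $a\equiv\pm2\pmod p$.

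For $p\leq3$ no number is called parabolic, and $[a]$ denotes the element of $\{0,\pm1\}$ congruent to $a$ modulo $2p$. For $p=2$ we use this only for odd $a$. We apply $[\,\cdot\,]$ to points coordinatewise and, for odd $p$, also to residues modulo $p$.

\begin{lemma}\label{lem:traces}
Let $a\in\Z_p$ be a trace of rational rotation. If $p\geq5$, then $a=[a]$. If $p\leq3$, then $a\in\{0,\pm1,\pm2\}$.
\end{lemma}
\begin{proof}
Let $a=\zeta+\zeta^{-1}$, with $\zeta$ of order $n=p^kn'$ and $p\nmid n'$. The Galois group of $\Q_p(\zeta)/\Q_p$ is $(\Z/p^k\Z)^\times\times\langle p\bmod n'\rangle$, and it must lie in $\{\pm1\}$. If $p\geq5$, this gives $k=0$ and $\zeta^p=\zeta^{\pm1}$, so $T_p(a)=a$. If $p\leq3$, it gives $n\mid12$, and $n\neq12$ because $\sqrt3\notin\Q_p$.
\end{proof}

\begin{lemma}\label{lem:admissible}
The following numbers are admissible for $a$.
\begin{enumerate}[(a)]
\item The number $1$, if $a\equiv\pm2\pmod\varrho$, or if $p=2$ and $a\equiv2\pmod4$.
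\item The number $a$, if $a\in p\Z_p$.
\item The number $2(a-[a])$, if $a$ is not parabolic (and is odd when $p=2$).
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:flow}. For (a), take $n=1$. For (b), take $n=2$ if $a\in2p\Z_p$, and use (a) otherwise. For (c) with $p\leq3$ and $a$ a unit, take $n=3$: the number $U_2(a)=a^2-1$ is a unit times $2(a-[a])$. For $p=3$ and $a\in3\Z_3$, use (b). For $p\geq5$, take $n=p\pm1$ with $\lambda^n=1$. Then $[a]$ is a root of $U_{n-1}$. This root is simple modulo $p$ because $p\nmid2n$, so $U_{n-1}(a)$ is a unit times $a-[a]$.
\end{proof}

\subsection{Finite Orbits in a Residue Class}
The coordinates of a point of $\Fin$ off the axes are traces of rational rotations. So for $p\geq5$ such a point $\bff$ satisfies $\bff=[\bff]$. In particular, for $p\geq5$, the polyhedral points reduce injectively modulo $p$, off the axes, and have no parabolic coordinate. Also, every point of $\{0,\pm1\}^3$ lies in $\Fin$, because up to permutations and changes of two signs it lies on an axis or is $(1,1,0)$, $(1,1,1)$, or $(-1,-1,-1)$.

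\begin{lemma}\label{lem:class}
Let $\bq=(x,y,z)\in\Z_p^3$ with $P_z(\bq)$ a unit. Suppose that the class of $\bq$ modulo $2p$ meets $\Fin$; this is automatic for $p\leq3$. Then $x,y$ are not parabolic, and one of the following holds.
\begin{enumerate}[(a)]
\item $x\equiv y\equiv0\pmod p$, and the class meets $\Fin$ only along the $z$-axis.
\item $(x,y)\not\equiv(0,0)\pmod p$, and the class contains exactly one point $\bff$ of $\Fin$. Its first coordinates are $[x],[y]$, and $\bff=[\bq]$ if $p$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
As $P_z$ is a unit, the class does not meet the $x$-axis or the $y$-axis. If $x\equiv y\equiv0\pmod p$, then $p$ is odd and Lemma \ref{lem:traces} gives (a). Suppose otherwise.

If $p\geq5$, then $\bff=[\bff]=[\bq]$ for each $\bff\in\Fin$ in the class. If $\bff\in X_4$, then $x,y$ are not parabolic, by the identity $P_z^2=(x^2-4)(y^2-4)+4(P-4)$. If $\bff$ is polyhedral, it has no parabolic coordinate.

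If $p=3$, then $[\bq]\in\Fin$. It is not one of the points $(-1,-1,-1)$, $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$, where $P_z\equiv0$. So it lies in the orbit of $(1,1,0)$. This orbit lies in $\{0,\pm1\}^3$, and it contains all points of $\Fin$ off the axes with $P\equiv2\pmod3$, since $\sqrt2,\sqrt5\notin\Q_3$.

If $p=2$, then $x,y$ are odd, and we may change signs so that $x\equiv y\equiv1\pmod4$. By Lemma \ref{lem:traces}, the points of $\Fin$ with this property are the $(1,1,t)$ with $t=0,1,2,-1$. There is one for each residue of $z$ modulo $4$.
\end{proof}

\subsection{Essential Points}
The fibers of $x$ on $X_D$ are the conics
\begin{equation}\label{eq:conic}
h^2-\theta(x)y^2=D-x^2,\qquad\text{where }h=\tfrac12P_z=z-\tfrac12xy.
\end{equation}

\begin{lemma}\label{lem:essential}
Let $p\geq5$.
\begin{enumerate}[(a)]
\item No point of $X_4(\F_p)$ is essential.
\item At an essential point, at least two of $P_x,P_y,P_z$ are nonzero.
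\item If $\chi(D-4)=1$, then $(2,\sqrt{D-4},0)\in X_D(\F_p)$ is essential.
\item If $\chi(D-4)=-1$, the number $c(a)$ of points of $X_D(\F_p)$ with $x=a$ is $0$ for $a=\pm2$, is $1$ for $a^2=D$, and is $p-\chi(a^2-4)$ otherwise. Hence
\begin{equation}\label{eq:count}
\#X_D(\F_p)=(p-1)^2-(1+\chi(D))p.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a point has the form $(\zeta+\zeta^{-1},\eta+\eta^{-1},\zeta\eta+\zeta^{-1}\eta^{-1})$ with $\zeta,\eta\in\F_{p^2}^\times$. The Teichm\"uller lifts of $\zeta,\eta$ give a point of $\Fin$. Its coordinates are fixed by Frobenius, so they lie in $\Z_p$.

(b) If $P_x=P_y=0$, then $x=y=0$, or else $z=\pm2$ and $x=\pm y$ with the same sign. In the latter case $P=4$.

(c) The point is not on an axis or on $X_4$, and it has a parabolic coordinate.

(d) This follows from \eqref{eq:conic} and $\sum_a\chi(a^2-4)=-1$.
\end{proof}

\section{Local Analysis of Smooth Polydisks}\label{sec:local}

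A \emph{polydisk} is a nonempty intersection $U$ of $X_D^\ast(\Z_p)$ with a residue class modulo $2p$. The group $G$ permutes the polydisks. If $P_z$ is a unit on $U$, then by Hensel's lemma the coordinates $(x,y)$ map $U$ isometrically onto a residue class modulo $2p$ in $\Z_p^2$.

\subsection{Cores and Spheres}

\begin{proposition}\label{prop:spheres}
Let $U$ be a polydisk on which $P_z$ is a unit.
\begin{enumerate}[(a)]
\item If $x$ or $y$ is parabolic on $U$, all points of $U$ are equivalent.
\item Otherwise, let $\bc\in U$ be the point with first coordinates $[x],[y]$. Then $\Omega(\bc)\cap U$ is a ball of $U$ about $\bc$, of some radius $r\geq0$. The other sets $\Omega(\bq)\cap U$ are the spheres $S_s=\{\bq\in U:\dist(\bq,\bc)=s\}$ with $r<s\leq|2p|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use Proposition \ref{prop:slide} and Lemma \ref{lem:admissible}. If $x$ is parabolic, take $\beta_0=p$; then $y$ slides over $y+p\Z_p$. Otherwise take $\beta_0=2(x-[x])$; then $y$ slides over $y+(x-[x])\Z_p$. In both cases $|\beta_0\theta(x)|<1$, as required. The same holds with $x$ and $y$ exchanged.

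(a) Say $x$ is parabolic. Slide $y$ to a fixed value $y_1$ with $|y_1-[y_1]|=p^{-1}$. With $y=y_1$ fixed, $x$ slides over its whole residue class.

(b) Use the coordinates $u=x-[x]$ and $v=y-[y]$, and fix $t$ with $|t|=s$. If $|u|=s\geq|v|$, then $(u,v)\sim(u,t)\sim(t,t)$. The case $|v|=s$ is symmetric. So all points of $S_s$ are equivalent.

Let $r$ be the largest distance from $\bc$ to a point of $\Omega(\bc)\cap U$. If $r>0$, then $\Omega(\bc)$ contains $S_r$, and hence contains a ball of radius $r/p$. By (O3) it contains the ball of radius $r/p$ about $\bc$. Together with $S_r$, this is the ball of radius $r$.

An element of $\Delta$ that sends a point of $U$ into $U$ preserves $U$, and so moves $\bc$ by at most $r$. It therefore preserves each $S_s$ with $s>r$.
\end{proof}

Let $r(U)$ be the least diameter of the sets $\Omega(\bq)\cap U$, for $\bq\in U$. Exactly one of these sets has this diameter, and we call it the \emph{core} of $U$. It is $U$ in case (a) and the ball in case (b). The definition does not involve coordinates. By (O1), each $g\in G$ maps the core of $U$ onto the core of $gU$, and $r(gU)=r(U)$.

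\begin{corollary}\label{cor:core}
Let $p$ be odd. Suppose that $r(U)<p^{-1}$ and that two of $P_x,P_y,P_z$ are units on $U$. Then no coordinate is parabolic on $U$, and $\dist(\bq,[\bq])\leq r(U)$ for all $\bq$ in the core.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:spheres} once for each of the two units. Each coordinate serves as a parameter in at least one of the two applications.
\end{proof}

\subsection{Polydisks near a Finite Orbit}

\begin{proposition}\label{prop:near}
Let $U$ be a polydisk whose residue class meets $\Fin$. If the class meets an axis, then $r(U)=0$. Otherwise $r(U)=|D-P(\bff)|$, where $\bff$ is the point of $\Fin$ in the class. In both cases, two points of $U$ are equivalent if and only if they are at the same distance from $\Fin$.
\end{proposition}
\begin{proof}
Say $P_z$ is a unit. By Lemma \ref{lem:class}, we are in case (b) of Proposition \ref{prop:spheres}. If the class meets an axis, then $\bc$ lies on it; put $\epsilon=0$. Otherwise $\bc$ and $\bff$ differ only in the last coordinate; put $\epsilon=\dist(\bc,\bff)$, which equals $|D-P(\bff)|$ because $P_z$ is a unit. In both cases Lemma \ref{lem:class} gives
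\[\dist(\bq,\Fin)=\max(\dist(\bq,\bc),\epsilon)\qquad(\bq\in U).\]
So (O4) gives $r(U)\leq\epsilon$. It remains to prove $r(U)\geq\epsilon$ when the class meets no axis.

Let $p$ be odd. We may assume $r(U)<p^{-1}$. If $P_x\equiv P_y\equiv0\pmod p$ on both $U$ and $s_zU$, then subtracting gives $xP_z\equiv yP_z\equiv0$, so $x\equiv y\equiv0$. This was excluded. Replacing $U$ by $s_zU$ changes neither $r(U)$ nor $\epsilon$, so we may assume that two partial derivatives are units. Corollary \ref{cor:core} now gives $\epsilon=\dist(\bc,[\bc])\leq r(U)$.

Let $p=2$. Using sign changes and $s_z$, we may assume that $\bc=(1,1,t)$ with $t$ even. If $t\equiv2\pmod4$, then $\bff=(1,1,2)$, and $s_x\bc=(t-1,1,t)$ lies in $U$ at distance $|t-2|=\epsilon$ from $\bc$. If $t\equiv0\pmod4$, then $\bff=(1,1,0)$, and the point $(1-t,1,-t)\in G.\bc$ lies in $U$ at distance $|t|=\epsilon$ from $\bc$.
\end{proof}

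\section{A Strict Move in an Essential Polydisk}\label{sec:move}

This section shows that a polydisk with essential reduction equals its core. We need two identities for finite invariant sets.

\subsection{A Product Formula}
The next lemma is a form of Chen's congruence \cite{Che24}. Its proof is a multiplicative analogue of Martin's argument for $D=0$ \cite{Mar25a}. The functions $w_x,w_y,w_z$ come from the edge weights of Tan, Wong, and Zhang \cite{TWZ08}.

\begin{lemma}\label{lem:product}
Let $Y\subset X_D(\Z/p^2\Z)$ be a $G$-invariant set on which $x^2-D$ is invertible. Then $\mu^{\#Y}=1$ in the ring $R=(\Z/p^2\Z)[\mu]/(\mu^2+(D-2)\mu+1)$.
\end{lemma}
\begin{proof}
Put $\nu=\mu-1$, so that $\nu^2=-D\mu$. Put $w_z=xy+\nu z$, and define $w_x,w_y$ symmetrically. The two roots $z,z'$ have sum $xy$ and product $x^2+y^2-D$, so
\[w_z\cdot(w_z\circ s_z)=\mu(x^2-D)(y^2-D).\]
Put $t=xyz$ and $e=x^2y^2+y^2z^2+z^2x^2$. Since $x^2+y^2+z^2=t+D$, we also have
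\begin{align*}
w_xw_yw_z&=t^2+\nu t(t+D)+\nu^2e+\nu^3t=\mu(t^2+D^2t-De)\\
&=\mu(x^2-D)(y^2-D)(z^2-D).
\end{align*}
Let $W=\prod_Yw_z\big/\prod_Y(x^2-D)$. Multiply each identity over $Y$, and use the invariance of $Y$ under $s_z$ and permutations. This gives $W^2=\mu^{\#Y}=W^3$. As $\mu$ is a unit, $W=1$.
\end{proof}

\subsection{Two Moment Identities}
Averaging even powers of $y$ over the fibers of $x$ is a device of Martin \cite{Mar25b}, who uses it modulo $p$. We use it modulo $p^2$.

\begin{lemma}\label{lem:moments}
Let $p\geq7$, $\chi(D-4)=-1$, and $p\nmid D$. Suppose that
\[Y=\{[\bq]\bmod p^2:\bq\in X_D(\F_p)\}\]
is a $G$-invariant subset of $X_D(\Z/p^2\Z)$. Then $(p,D\bmod p)$ is $(7,2)$, $(7,3)$, or $(11,3)$.
\end{lemma}
\begin{proof}
Let $a\in\F_p\setminus\{\pm2\}$, and write $[a]=\lambda+\lambda^{-1}$ in the unramified quadratic extension of $\Z_p$. Put
\[w=[a]^2-4=(\lambda-\lambda^{-1})^2,\qquad E=4-D,\qquad\kappa=\frac{[a]^2-D}{w}=1+\frac Ew.\]
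On the fiber $Y_a$ of $Y$ over $x=[a]$ we have $y=\eta+\eta'$ and $\eta\eta'=\kappa$, where
\[\eta=\frac{\lambda y-z}{\lambda-\lambda^{-1}},\qquad\eta'=\frac{z-\lambda^{-1}y}{\lambda-\lambda^{-1}}.\]
The matrix $C([a])$ permutes $Y_a$ and multiplies $\eta,\eta'$ by $\lambda,\lambda^{-1}$. So $\eta^k$ and $\eta'^k$ sum to zero over $Y_a$ whenever $\lambda^k-1$ is a unit. This holds for $k=2$, and for $k=4$ unless $a=0$. Since $[0]=0$, we get for all $a$
\[\sum_{Y_a}y^2=2\kappa\,c(a),\qquad\sum_{Y_a}x^2y^4=6[a]^2\kappa^2c(a).\]
By symmetry, $x^2-y^2$ and $x^4y^2-x^2y^4$ sum to zero over $Y$. Hence
\begin{equation}\label{eq:vanish}
\sum_{a\neq\pm2}c(a)f_1\equiv\sum_{a\neq\pm2}c(a)f_2\equiv0\pmod{p^2},
\end{equation}
where
\begin{align*}
f_1&=[a]^2-2\kappa=w+2-2Ew^{-1},\\
f_2&=[a]^2\kappa([a]^2-3\kappa)\\
&=w^2+(5+E)w+(4+2E)-(8E+3E^2)w^{-1}-12E^2w^{-2}.
\end{align*}

We evaluate these sums. For even $n\geq6$, let $\Sigma_k(n)$ be the sum of $(\lambda-\lambda^{-1})^{2k}$ over the $n$-th roots of unity $\lambda\neq\pm1$. Then $\Sigma_2=6n$, $\Sigma_1=-2n$, and $\Sigma_0=n-2$. The classical sums
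\[\sum_{i=1}^{m-1}\csc^2\frac{\pi i}m=\frac{m^2-1}3,\qquad\sum_{i=1}^{m-1}\csc^4\frac{\pi i}m=\frac{(m^2-1)(m^2+11)}{45},\]
with $m=n/2$, give $\Sigma_{-1}=-(n^2-4)/24$ and $\Sigma_{-2}=(n^2-4)(n^2+44)/5760$. Put
\[M_k=\sum_{a\neq\pm2}(p-\chi(a^2-4))\,w^k=\sum_{n=p\pm1}\frac n2\,\Sigma_k(n).\]
The sums of $n,n^2,n^3,n^5$ over $n=p\pm1$ are $2p,2,6p,10p$ modulo $p^2$. Therefore, modulo $p^2$,
\[M_2\equiv6,\quad M_1\equiv-2,\quad M_0\equiv1-2p,\quad M_{-1}\equiv\frac p{24},\quad M_{-2}\equiv-\frac{17p}{1920}.\]
By Lemma \ref{lem:essential}(d), $c(a)=p-\chi(a^2-4)$, except at the $1+\chi(D)$ values with $a^2=D$, where $c(a)$ is smaller by $p$. At those values $f_1\equiv D$ and $f_2\equiv0\pmod p$. So the two sums in \eqref{eq:vanish} are
\[-\frac p{12}\bigl(48+E+12(1+\chi(D))D\bigr)\quad\text{and}\quad-\frac p{480}\bigl(9E^2+2080E+3840\bigr)\pmod{p^2}.\]
Both expressions in parentheses must vanish modulo $p$.

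If $\chi(D)=-1$, the first gives $E\equiv-48$, and the second becomes $-75264=-2^9\cdot3\cdot7^2$. So $p=7$ and $D\equiv3$. If $\chi(D)=1$, the first gives $23E\equiv144$, and $23^2$ times the second becomes $9106944=2^9\cdot3\cdot7^2\cdot11^2$. So either $p=7$ and $D\equiv2$, or $p=11$ and $D\equiv3$.
\end{proof}

\subsection{Essential Polydisks are Minimal}

\begin{proposition}\label{prop:essential}
If $p\geq7$, assume \ET. Then all points of a polydisk with essential reduction are equivalent.
\end{proposition}
\begin{proof}
There are no such polydisks for $p\leq3$, by Lemma \ref{lem:class}. Let $p\geq5$, and suppose that one of them has $r(U)\leq p^{-2}$. By Lemma \ref{lem:essential}(b) and Corollary \ref{cor:core}, it has no parabolic coordinate. For $p=5$ its reduction then lies in $\{0,\pm1\}^3$ and is not essential. So $p\geq7$.

Let $\mathcal O\neq\emptyset$ be the set of essential points of $X_D(\F_p)$. By \ET, every polydisk over $\mathcal O$ has $r(U)\leq p^{-2}$. So Corollary \ref{cor:core} applies to all of them, with two consequences. First, no point of $\mathcal O$ has a parabolic coordinate, so $\chi(D-4)=-1$ by Lemma \ref{lem:essential}(a) and (c). Second, the cores reduce modulo $p^2$ to
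\[Y_0=\{[\bq]\bmod p^2:\bq\in\mathcal O\},\]
which is therefore a $G$-invariant subset of $X_D(\Z/p^2\Z)$. A point of $X_D(\F_p)$ with $x^2=D$ lies on an axis, by \eqref{eq:conic}. So Lemma \ref{lem:product} applies to $Y_0$, and
\begin{equation}\label{eq:mu}
\mu^{\#\mathcal O}=1\quad\text{in }R.
\end{equation}

\emph{Step 1: $p\nmid D$.} The values of $P$ on the polyhedral orbits are units, since $(2+\varphi)(2+\varphi')=5$. So if $p\mid D$, the origin is the only nonessential point, and $\#\mathcal O=p(p-3)$ by \eqref{eq:count}. Also $\nu=\mu-1$ satisfies $\nu^2\in pR$. The binomial theorem then gives $\mu^{\#\mathcal O}=1-3p\nu$. This contradicts \eqref{eq:mu}, because $1,\nu$ is a basis of $R$ over $\Z/p^2\Z$.

\emph{Step 2: $p\nmid\#\mathcal O$.} Let $n$ be the number of nonessential points, so $\#\mathcal O\equiv1-n\pmod p$ by \eqref{eq:count}. The axes contribute $6$ points if $\chi(D)=1$ and none otherwise. The numbers $0,1,\varphi,\varphi'$ are distinct modulo $p$ by Lemma \ref{lem:traces}, so the polyhedral orbits contribute $0$, $16$, $36$, $40$, $72$, or $108$ points. The pairs $(n,p)$ with $p\geq7$ and $p\mid n-1$ are excluded as follows.
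\begin{itemize}
\item For $(22,7)$, $(36,7)$, $(78,7)$, and $(78,11)$, formula \eqref{eq:count} gives $\#X_D(\F_p)\leq n$, whereas $\mathcal O\neq\emptyset$.
\item The pairs $(40,13)$ and $(108,107)$ require $\chi(5)=1$, which is false.
\item The pairs $(42,41)$ and $(114,113)$ require $D\equiv3$, and then $\chi(D-4)=1$.
\item The pair $(72,71)$ requires $\chi(2)=-1$, but $12^2\equiv2\pmod{71}$.
\end{itemize}

\emph{Step 3: the nonessential points lift as well.} Since $D\not\equiv0,4\pmod p$, one of $\mu^{p-1},\mu^{p+1}$ lies in $1+pR$. This group has exponent $p$, so by \eqref{eq:mu} and Step 2 that power equals $1$. Hence $T_p(2-D)\equiv2-D\pmod{p^2}$, and so $D-2\equiv[D-2]\pmod{p^2}$.

Let $\bq\in X_D(\F_p)$ be nonessential. Then $[\bq]$ is polyhedral, or it lies on an axis with nonzero coordinate $[t]$. So $P([\bq])-2$ is one of $0,1,\varphi,\varphi'$, or is $T_2([t])$. It is thus a trace of rational rotation, and equals $[D-2]$ by Lemma \ref{lem:traces}. Therefore $P([\bq])\equiv D\pmod{p^2}$. These points $[\bq]$ form a union of $G$-orbits.

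\emph{Step 4: conclusion.} Adding these points to $Y_0$ gives the hypothesis of Lemma \ref{lem:moments}. So $(p,D\bmod p)$ is $(7,2)$, $(7,3)$, or $(11,3)$. By \eqref{eq:count}, the surface then has $22=6+16$, $36$, or $78=6+72$ points, respectively. In each case the axes and the polyhedral orbits account for all of them. So $\mathcal O=\emptyset$, a contradiction.
\end{proof}

\section{Orbit Closures in the Smooth Locus}\label{sec:smooth}

\subsection{Proof of Theorem \ref{thm:main}}
Equivalent points satisfy (i), and they satisfy (ii) by (O4). Conversely, suppose that two points satisfy (i) and (ii). We may move them into the same polydisk. For odd $p$ this is condition (i). For $p=2$, every point of $X_D^\ast(\Z_2)$ has two odd coordinates, so $G$ moves it into the unique polydisk with $x\equiv y\equiv1\pmod4$ and $z$ even. Now apply Proposition \ref{prop:essential} if the reduction is essential, and Proposition \ref{prop:near} otherwise. \qed

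\subsection{Proof of Corollary \ref{cor:main}}
The hypothesis implies \ET. If the points of $X_D^\ast(\F_p)$ are essential, they lift to points at distance $1$ from $\Fin$, and Theorem \ref{thm:main} gives minimality. Suppose they are not. By Proposition \ref{prop:near}, minimality then fails exactly when they lie on the axes or $D\equiv P(\bff)\pmod{2p^2}$. It remains to list the cases where $X_D^\ast(\F_p)$ is a single nonessential orbit.

If $p=2$, this happens for all even $D$, and $P(\bff)\in\{2,4\}$ is congruent to $D$ modulo $4$. If $p=3$, then $X_D^\ast(\F_3)$ is empty for $D\equiv0$, consists of six points on the axes for $D\equiv1$, and is the orbit of $(1,1,0)$ for $D\equiv2$.

Let $p\geq5$. We have $D\not\equiv4$, since $(2,0,0)$ and $(2,1,1)$ lie in different orbits of $X_4^\ast(\F_p)$. So $\chi(D-4)=-1$ by Lemma \ref{lem:essential}(c). Also $p\nmid D$, since the origin is the only nonessential point of $X_0(\F_p)$. Now use \eqref{eq:count}. If $\chi(D)=1$, the orbit is the one on the axes, so $p^2-4p+1=6$; this means $p=5$ and $D\equiv1$. If $\chi(D)=-1$, then $(p-1)^2\in\{16,36,40,72\}$. This means $p=5$ and $P(\bff)=2$, or $p=7$ and $P(\bff)=3$. The same counts show that $G$ is transitive modulo $p$ in these three cases. \qed

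\section{Orbit Closures in the Singular Residue Classes}\label{sec:singular}

In this section $\Delta=G$. The four \emph{nodes} are the images of $(2,2,2)$ under changes of two signs. The stabilizer of $(2,2,2)$ is the group $G_0$ generated by $\Gamma$ and the permutations.

For odd $p$, the solutions of $P_x=P_y=P_z=0$ in $\F_p^3$ are the origin and the nodes. For $p=2$, they are the points with at most one nonzero coordinate. The set $(2p\Z_p)^3$ is $G$-invariant, and so is the set of points congruent to a node modulo $\varrho$. We treat these two sets first. For $p\geq5$ nothing else remains.

\subsection{Near the Origin}

\begin{proof}[Proof of Theorem \ref{thm:singular}(a)]
Take a point of $(2p\Z_p)^3$ off the axes. Permute so that $|z|$ is smallest, and apply $s_z$ if $|z|<|xy|$. This gives the stated normalization.

Let $B$ be the box in the statement. A point $\bq'=(x',y',z')\in B$ has $|x'|=|x|$, $|y'|=|y|$, and $|z'|\leq|z|$. Hence $s_x$ exchanges $B$ with the box obtained by changing the sign of $x$, and likewise for $s_y$ and $s_z$. So $G$ permutes the signed and permuted boxes transitively, and their union contains $\Omega(\bq)$.

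Conversely, let $\bq'\in B\cap X_D(\Z_p)$. On $B$ we have $|x'z'|\leq|xy|<|2y|$, so $|P_y|=|2y|$. Moreover $\theta(x')$ and $\theta(z)$ are units. We apply Proposition \ref{prop:slide} twice, with Lemma \ref{lem:admissible}(b). At $\bq$, with $z$ fixed and $\beta_0=z$, the coordinate $x$ slides over $x+yz\Z_p$. At $\bq'$, with $x'$ fixed and $\beta_0=x'$, the coordinate $z'$ slides over $z+xy\Z_p$. So both points are equivalent to a point with first coordinate $x'$ and last coordinate $z$. By (O2), $\bq\sim\bq'$.
\end{proof}

\subsection{Near a Node}
The quadratic form appears because the Vieta involutions, linearized at a node, are the moves of Conway's topograph \cite{Con97}.

\begin{proof}[Proof of Theorem \ref{thm:singular}(b)]
Let $N$ be the set of points of $X_D(\Z_p)$ congruent to $(2,2,2)$ modulo $p^k$. The nodes are distinct modulo $\varrho$, so only elements of $G_0$ can send a point of $N$ into $N$. The integer $k$ is invariant by (O4).

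The involution $s_z$ replaces $c$ by $2a+2b-c+p^kab$, and $p^k\in4p\Z_p$. So modulo $4p$ it replaces $Q_\bq(s,t)$ by $Q_\bq(s,-t)$. The transpositions of $x,y$ and of $y,z$ replace it by $Q_\bq(t,s)$ and $Q_\bq(s-t,-t)$. These substitutions generate $\mathsf{GL}_2(\Z)$. Hence the set of units represented by $Q_\bq$ modulo $4p$ is an invariant of $\Omega(\bq)$. It is nonempty, because $a,b,c$ are values of $Q_\bq$. This proves necessity.

Conversely, a represented unit is a value at a pair of coprime integers. Using $G_0$, we may therefore assume that $\bq,\bq'\in N$ have units $a\equiv a'\pmod{4p}$. We use the coordinates $(x,y,h)$ of \eqref{eq:conic}. In them, $N$ is given by $x\equiv y\equiv2$ and $h\equiv0\pmod{p^k}$. On $N$ we have $|y|=|2|$ and $|\theta(x)|\leq p^{-k}$, with equality when $a$ is a unit. By Lemma \ref{lem:admissible}(a), every $\beta\in\Z_p$ is admissible for $x$, and $A_x(\beta)$ acts by
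\[(y,h)\mapsto\bigl(\alpha(\beta)y-\beta h,\ \alpha(\beta)h-\beta\theta(x)y\bigr).\]
This preserves $N$, by \eqref{eq:lipschitz}. By symmetry, so do the flows that fix $y$.

We claim that, when $a$ is a unit, all points of $N$ with first coordinate $x$ are equivalent. Since $|h|\leq p^{-k}<|4|$, the contraction argument of Proposition \ref{prop:slide} shows that the flow moves $h$ over all of $h+2p^k\Z_p$. If $(x,y_1,h_1)\in N$, then \eqref{eq:conic} gives
\[h_1^2-h^2=\theta(x)(y_1^2-y^2)\in4p^{2k}\Z_p,\]
so $h_1\in h+2p^k\Z_p$. We may thus arrange that $h=h_1$. Then $y^2=y_1^2$, and so $y=y_1$. This proves the claim.

Use the same flow to arrange $|h|\geq|2p^k|$ at $\bq$. Now fix $y$ and take $\beta_0=2p$. We have $|2p\,\theta(y)x|\leq|4p^{k+1}|<|2h|$. So $x$ slides, inside $N$, over a set containing $x+4p^{k+1}\Z_p$. This set contains the first coordinate of $\bq'$, and the claim gives $\bq\sim\bq'$.
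\end{proof}

\subsection{The Prime Three}
The remaining points are, up to signs, congruent to $(2,2,2)$ modulo $3$ but not modulo $9$. Write them as $(-1,-1,-1)+3(a,b,c)$. Then $s_z$ replaces $c$ by
\[d=1-a-b-c+3ab.\]
Modulo $3$, the group $G_0$ acts on $(a,b,c,d)$ through all permutations. The entries sum to $1$ modulo $3$, and $(1,1,1,1)$ is the excluded class. So each remaining point can be moved into exactly one of the four classes below.

\begin{proposition}\label{prop:three}
Let $p=3$. Take two points of $X_D(\Z_3)$ whose triples $(a,b,c)$ and $(a',b',c')$ are congruent modulo $3$.
\begin{enumerate}[(a)]
\item If $(a,b,c)\equiv(2,2,2)$ or $(1,1,0)$, they are equivalent.
\item If $(a,b,c)\equiv(2,0,2)$, they are equivalent if and only if the unordered pairs $\{a,c\}$ and $\{a',c'\}$ agree modulo $9$.
\item If $(a,b,c)\equiv(0,0,0)$, they are equivalent if and only if a permutation of $(a',b',c')$ lies in the box
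\[\bigl(a+\langle9a,3b,3c\rangle\bigr)\times\bigl(b+\langle3a,9b,3c\rangle\bigr)\times\bigl(c+\langle3a,3b,9c\rangle\bigr),\]
where the brackets denote ideals of $\Z_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $(P-4)/9$ is an integral polynomial in $a,b,c$. Its derivative in $c$ is $P_z/3=c-d$, which is a unit on all four classes. So $(a,b)$ parametrizes each class of $X_D(\Z_3)$, if it is nonempty. The number $\beta_0=3a$ is admissible for $x$ by Lemma \ref{lem:admissible}(c), and $|\beta_0\theta(x)|\leq\frac19<|P_z|$. Hence $b$ slides over $b+3a\Z_3$. Likewise $a$ slides over $a+3b\Z_3$. This proves (a).

(b) Slide $b$ to $3$, and then slide $a$ over $a+9\Z_3$. So points with $a\equiv a'\pmod9$ are equivalent. As we may exchange $a$ and $c$, the condition is sufficient.

For necessity, attach to each point of the $G_0$-orbit the two unit entries of $(a,b,c,1-a-b-c)$ modulo $9$. A Vieta involution merely permutes this quadruple modulo $9$, unless the two entries it leaves fixed are both units. In that case those two entries are the attached pair. So the pair is invariant.

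(c) All points of a box define the same box. In the $G_0$-orbit, each triple has at most one unit entry. Attach to it the triple itself if it has none, and otherwise its image under the Vieta involution at the unit entry. We check that the box of the attached triple is invariant up to permutations. By symmetry, it suffices to consider $s_x$ when $c$ is the unit. It changes the attached triple $(a,b,d)$ to $(a_1,b,d_1)$, where
\[a_1=d+3b(c-a),\qquad d_1=a+3b(a_1-c).\]
So $(d_1,b,a_1)$ lies in the box of $(a,b,d)$. This proves necessity.

For sufficiency, let $|a|\geq|b|\geq|c|$. We may assume $a\neq0$. If $|b|<|a|$, slide $b$ to $3a$. Now $a$ slides over $a+\langle9a,3b,3c\rangle$, so we can move it to $a'$. Finally, slide $b$ to $b'$.
\end{proof}

\subsection{The Prime Two}
Up to permutations and changes of two signs, each remaining point has one of the four forms below. The forms are mutually inequivalent. Indeed, $P$ is odd only on the first form. On even triples the Vieta involutions preserve residues modulo $4$, and on triples congruent to $(2,2,2)$ modulo $4$ they preserve residues modulo $8$.

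\begin{proposition}\label{prop:two}
Let $p=2$. Among the points of $X_D(\Z_2)$ of a given form, the equivalence classes are as follows.
\begin{enumerate}[(a)]
\item If $x,y$ are even and $z$ is odd, the class is determined by $\max(|x|,|y|)$.
\item If $(x,y,z)\equiv(0,0,2)\pmod4$, the class is determined by $\max(|x|,|y|)$ and by whether $|x|=|y|$.
\item If $(x,y,z)\equiv(2,2,0)\pmod4$, all points are equivalent.
\item If $(x,y,z)\equiv(2,2,-2)\pmod8$, all points are equivalent.
\end{enumerate}
The data in (a) and (b) are invariants of the class.
\end{proposition}
\begin{proof}
In the four cases $|P_z|$ equals $\frac12,\frac14,\frac14,\frac18$, while $|x\theta(x)y|$ is at most $\frac14,\frac1{16},\frac1{32},\frac1{32}$. So Proposition \ref{prop:slide} applies with $\beta_0=x$, and $y$ slides over
\[y+x\Z_2,\qquad y+2x\Z_2,\qquad y+4\Z_2,\qquad y+8\Z_2,\]
respectively. The same holds with $x,y$ exchanged. By the invariance noted above, the resulting points have the same form. This proves (c) and (d).

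In (a) and (b), $\max(|x|,|y|)$ is the distance to the axes, so it is invariant. If it is $0$, the point is $(0,0,\pm\sqrt D)$ and the claim is clear. Otherwise call it $2^{-k}$, and assume $|x|\geq|y|$.

In (a), two slides lead to $(x,y)=(2^k,2^k)$. In (b), the Vieta involutions preserve $x,y$ modulo $2^{k+1}$, so the condition $|x|=|y|$ is invariant. If it holds, two slides lead to $(2^k,2^k)$. If it fails, change the signs of $x,y$ if necessary, so that $x\equiv2^k\pmod{2^{k+2}}$. Then slide $y$ to $2^{k+1}$, and slide $x$ to $2^k$.
\end{proof}

This completes the proof of Theorem \ref{thm:singular}.

\section{Consequences and a Remaining Question}\label{sec:questions}

The orbits on $X_D^\ast(\Z/p^k\Z)$ are the reductions of the orbit closures, so Theorem \ref{thm:main} describes them for all $k$. For example, let $p\geq7$, assume \ET, and suppose that $D$ is not congruent to $0$, $4$, or a polyhedral value modulo $p$. Then $G$ has one orbit on $X_D(\Z/p^k\Z)$ if $\chi(D)=-1$, and exactly $k+1$ orbits if $\chi(D)=1$. In the first case the orbit modulo $p^2$ has size divisible by $p^2$. Under \ET, this answers the first question at the end of \cite{Jan25}.

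We have not removed \ET\ from Theorem \ref{thm:main}. By the results quoted in the introduction, it is an actual assumption only for the finitely many primes $p\leq10^{320}$ with $24504480\mid p^2-1$. Even for these primes, Propositions \ref{prop:spheres} and \ref{prop:near} and Theorem \ref{thm:singular} hold unconditionally. Given the orbits modulo $p$, only the radius of the cores of essential polydisks is left undetermined. By Corollary \ref{cor:core}, a negative answer to the following question would settle it.

\begin{question}
Let $p\geq7$. Can a $G$-orbit of essential points of $X_D(\F_p)$, without parabolic coordinates, lift by $\bq\mapsto[\bq]$ to a $G$-orbit in $X_D(\Z/p^2\Z)$?
\end{question}

\end{document}
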